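\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,array}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}

\newcommand{\DTV}[2]{d_{\mathrm{TV}}\left(#1,#2\right)}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tmix}{T_{\mathsf{mix}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\triangleq}

\title{Rapid Mixing from Spectral Independence without Local Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

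\begin{document}

\begin{abstract}
Feng, Guo, Yin and Zhang \cite{FGYZ20} proved that Glauber dynamics mixes rapidly for spectrally independent distributions over arbitrary finite domains. We give a short, self-contained proof of this theorem. The influence matrix is read off a single eigenvalue equation on the configuration space, and the law of total variance does the rest. The proof uses no simplicial complex, auxiliary Markov chain or coupling.

As an application, we recover their mixing bound for colourings of triangle-free graphs, with a smaller exponent and without computer assistance.
\end{abstract}

\maketitle

\section{Introduction}

Consider a distribution $\mu$ over $[q]^V$, where $V$ is a set of $n$ variables and $[q]=\{0,\dots,q-1\}$, and write $\Omega$ for its support. A standard way to sample from $\mu$ is to run \emph{Glauber dynamics}. From a configuration in $\Omega$, this chain
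\begin{enumerate}
\item selects a uniformly random $v\in V$;
\item redraws the value at $v$ from $\mu$, given the current values on $V\setminus\{v\}$.
\end{enumerate}
If $P$ is its transition matrix, its \emph{mixing time} is
\[
\tmix(\eps)\defeq\max_{x\in\Omega}\min\left\{t\mid \DTV{P^t(x,\cdot)}{\mu}\le\eps\right\},\qquad 0<\eps<1.
\]

Building on the local-to-global theorem of Alev and Lau \cite{AL20}, Anari, Liu and Oveis Gharan \cite{ALO20} showed that for $q=2$ the mixing time is controlled by the spectra of matrices of pairwise influences. Extensions to larger $q$ were found independently by Chen, Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{CGSV21} and by Feng, Guo, Yin and Zhang \cite{FGYZ20}. We work with the definitions of the latter paper.

A \emph{pinning} is a partial configuration $\sigma\in[q]^\Lambda$, with $\Lambda\subseteq V$, that has positive probability under $\mu$. Superscripts denote conditioning and subscripts denote marginals. Thus $\mu_v^{\sigma,u\gets i}$ is the law of $v$ given $\sigma$ and given that $u$ has value $i$. We write $\Omega_u^\sigma$ for the support of $\mu_u^\sigma$, and omit $\sigma$ when $\Lambda=\emptyset$.

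\begin{definition}[Influence Matrix \cite{FGYZ20}]
For a pinning $\sigma\in[q]^\Lambda$, the matrix $\Psi_\mu^\sigma$ is indexed by $V\setminus\Lambda$, has zero diagonal, and has off-diagonal entries
\[
\Psi_\mu^\sigma(u,v)\defeq\max_{i,j\in\Omega_u^\sigma}\DTV{\mu_v^{\sigma,u\gets i}}{\mu_v^{\sigma,u\gets j}}.
\]
\end{definition}

\begin{definition}[Spectral Independence \cite{FGYZ20}]
The distribution $\mu$ is \emph{$(C,\eta)$-spectrally independent} if, for every pinning $\sigma\in[q]^\Lambda$ with $|\Lambda|\le n-2$, the spectral radius of $\Psi^\sigma_\mu$ satisfies
\[
\rho(\Psi_\mu^\sigma)\le\min\{C,\ \eta(n-|\Lambda|-1)\}.
\]
\end{definition}

Our purpose is to give a simple proof of the following theorem.

\begin{theorem}\label{thm-main}
Suppose that $\mu$ is $(C,\eta)$-spectrally independent, where $C\ge0$ and $0\le\eta<1$. Then its Glauber dynamics satisfies
\[
\tmix(\eps)\le\frac{n^{1+C}}{(1-\eta)^{2+C}}\log\frac{1}{\eps\mu_{\min}},
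\qquad\text{where }\mu_{\min}\defeq\min_{x\in\Omega}\mu(x).
\]
\end{theorem}

The main theorem of Feng et al.\ \cite[Theorem~1.3]{FGYZ20} has the same hypothesis and $2C$ in place of $C$ in both exponents, so it follows from Theorem~\ref{thm-main}. The saving comes only from a closer estimate of a product, and the order $n^{1+C}$ is familiar in the Boolean case \cite{CSV23}.

The original proof has two substantial parts. It first encodes $\mu$ as a simplicial complex and invokes the Alev--Lau theorem, which reduces the problem to \emph{local random walks} on variable--value pairs. It then couples two copies of a lazy local walk, tracks their disagreement for $t$ steps, and lets $t\to\infty$.

Later work simplified the first part. It can be replaced by an induction on variances, as in the localisation schemes of Chen and Eldan \cite{CE22} and the spectral telescope of Qin and Wang \cite{QW22}; see also the monograph \cite{CSV23}. This induction goes back to work of Carlen, Carvalho and Loss \cite{CCL03} on the Kac walk, and we use it too. It needs as input an approximate subadditivity of variance. For $q=2$ this input is a known reformulation of spectral independence (see e.g.\ \cite{CCYZ24}), because a signed influence matrix is a rescaled covariance matrix. For $q>2$ the matrix $\Psi_\mu$ has no such interpretation. The closest earlier proof, that of Qin and Wang, bridges this gap by passing through a correlation coefficient and the local walk, with influences defined by couplings.

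Our contribution is to remove that passage. We derive the subadditivity directly from $\Psi_\mu$ in one paragraph (Lemma~\ref{lem-subadd}). An extremal function for it is a sum of one-variable functions, and the oscillations of the summands form a vector that $\Psi_\mu$ must stretch. Table~\ref{table-proofs} compares the three proofs.

\begin{table}[ht]
\begin{tabular}{|L{1.9cm}|L{7.6cm}|L{4.6cm}|}
\hline
Proof & Steps between Glauber dynamics and $\Psi_\mu$ & How $\Psi_\mu$ enters\\
\hline
\cite{FGYZ20} & simplicial complex, Alev--Lau theorem, local walk, lazy local walk & $t$-step coupling and Gelfand's formula\\
\hline
\cite{QW22} & telescope of block dynamics, correlation coefficient, local walk & contraction of coupling kernels\\
\hline
This work & induction on variances & one eigenvalue equation\\
\hline
\end{tabular}
\vspace{3pt}
\caption{Proofs of rapid mixing from a bound on $\rho(\Psi_\mu^\sigma)$. The result of \cite{QW22} also covers general state spaces.}\label{table-proofs}
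\end{table}

The tools in that paragraph are classical. Vectors of oscillations are the basis of Dobrushin's method \cite{Dob70}. Bounding an eigenvalue through a Lipschitz seminorm of its eigenfunction is an idea of Chen \cite{Che98}, which Feng et al.\ apply to the local walk, and our inequality~\eqref{eq-stretch} can be seen as a dual form of their recursion for disagreement probabilities. We also mention the recent short proofs of trickle-down theorems by the Bochner method \cite{CL26}. These concern a different hypothesis, on pinnings of all but two variables.

\subsection{Application to spin systems}
The application in \cite{FGYZ20} is to colourings. Given a graph $G=(V,E)$ and a list $L(v)$ of colours for each vertex, a \emph{proper list colouring} gives every vertex a colour from its list, with adjacent vertices coloured differently. Let $\alpha^*\approx1.763$ solve $\alpha^*=\exp(1/\alpha^*)$.

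\begin{theorem}\label{thm-colouring}
Let $\delta>0$ and $\Delta\ge3$. Suppose that $G$ is a triangle-free graph on $n$ vertices with degrees at most $\Delta$, and that $|L(v)|\ge\deg_G(v)+(\alpha^*+\delta-1)\Delta$ for all $v$. Then Glauber dynamics for the uniform proper list colouring satisfies
\[
\tmix(\eps)\le 8\,(8n)^{1+3/\delta}\log\frac{M}{\eps},\qquad\text{where }M\defeq\prod_{v\in V}|L(v)|.
\]
In particular, $\tmix(\eps)\le(8n)^{2+3/\delta}\log(q/\eps)$ for $q$-colourings with $q\ge(\alpha^*+\delta)\Delta$.
\end{theorem}

This implies \cite[Theorems~1.5 and~6.1]{FGYZ20}. Stronger results on colourings are now known, including an optimal spectral gap in this regime \cite{CF25} and rapid mixing with about $(1+1/\e)\Delta$ colours for large $\Delta$ \cite{Yan26}. We include Theorem~\ref{thm-colouring} so that both results of \cite{FGYZ20} have short proofs in one place. Its proof, in Section~\ref{sec-colouring}, plays no part in that of Theorem~\ref{thm-main}.

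\section{Preliminaries}

\subsection{Linear algebra}
We need two textbook facts about a square matrix $A$ \cite[Section~5.6]{HJ12}. If $\rho(A)<1$, then $A^t\to0$ as $t\to\infty$. Also, $\rho(A)$ is at most the largest absolute row sum of $A$. Inequalities between vectors are meant entrywise, and logarithms are natural.

\subsection{Total variation distance and variance}
For a real function $g$ on a finite set, put $\osc(g)\defeq\max g-\min g$. Any two distributions $\nu,\nu'$ on that set satisfy
\begin{equation}\label{eq-tv}
\sum_c\bigl(\nu(c)-\nu'(c)\bigr)g(c)\le\DTV{\nu}{\nu'}\osc(g).
\end{equation}
Indeed, we may add a constant to $g$ so that $|g|\le\osc(g)/2$, and $\DTV{\nu}{\nu'}=\frac12\sum_c|\nu(c)-\nu'(c)|$.

Throughout, $X\sim\mu$, and we identify $f:\Omega\to\mathbb{R}$ with the random variable $f(X)$. For $S\subseteq V$, the map $f\mapsto\E[f\mid X_S]$ preserves the mean and is an orthogonal projection for the inner product $\langle f,g\rangle\defeq\E[fg]$. The law of total variance states that
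\begin{equation}\label{eq-total}
\Var[f]=\E\,\Var[f\mid X_S]+\Var\,\E[f\mid X_S].
\end{equation}

\subsection{Markov chain and mixing time}
Glauber dynamics acts on functions by $Pf=\frac1n\sum_v\E[f\mid X_{V\setminus\{v\}}]$. Being an average of orthogonal projections, $P$ is self-adjoint and positive semidefinite, and
\[
n\langle f,(I-P)f\rangle=\cE_\mu(f)\defeq\sum_{v\in V}\E\,\Var[f\mid X_{V\setminus\{v\}}].
\]
The next bound is standard \cite[Chapter~12]{LP17}. We include the proof to account for rounding.

\begin{proposition}\label{prop-mixing}
Let $0<\gamma\le1$. If $\cE_\mu(f)\ge\gamma\Var[f]$ for all $f$, then $\tmix(\eps)\le\frac n\gamma\log\frac1{\eps\mu_{\min}}$.
\end{proposition}

\begin{proof}
We may assume $|\Omega|\ge2$, so that $\mu_{\min}\le1/2$. On mean-zero functions, the eigenvalues of $P$ lie in $[0,1-\gamma/n]$. The density of $P^t(x,\cdot)$ with respect to $\mu$ is $P^th$, where $h=\mathbf{1}_x/\mu(x)$. By Cauchy--Schwarz,
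\[
2\DTV{P^t(x,\cdot)}{\mu}\le\|P^t(h-1)\|\le\e^{-\gamma t/n}\mu_{\min}^{-1/2}.
\]
For $t=\lfloor\frac n\gamma\log\frac1{\eps\mu_{\min}}\rfloor$, the right-hand side is at most $\e\,\eps\sqrt{\mu_{\min}}\le2\eps$.
\end{proof}

\section{Proof overview}

As in \cite{FGYZ20}, we prove a more general statement, in which the bound on the spectral radius may depend on the number of unpinned variables.

\begin{theorem}\label{thm-general}
Let $0\le r_m<m$ for $1\le m\le n-1$. Suppose that, for each such $m$, every pinning $\sigma$ that leaves $m+1$ variables unpinned has $\rho(\Psi_\mu^\sigma)\le r_m$. Then for all $f:\Omega\to\mathbb{R}$,
\[
\cE_\mu(f)\ge\gamma_n\Var[f],\qquad\text{where }\gamma_n\defeq\prod_{m=1}^{n-1}\left(1-\frac{r_m}{m}\right).
\]
\end{theorem}

In other words, the spectral gap of $P$ is at least $\gamma_n/n$, which is \cite[Theorem~3.2]{FGYZ20}.

\subsection{Pinning one variable}
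We prove Theorem~\ref{thm-general} by pinning one variable and applying induction to the others. By~\eqref{eq-total}, pinning $v$ loses the amount $\Var\,\E[f\mid X_v]$ of variance. The following lemma bounds the sum of these losses, and it is the only place where the influence matrix is used.

\begin{lemma}\label{lem-subadd}
For every distribution $\mu$ over $[q]^V$ and every $f:\Omega\to\mathbb{R}$,
\[
\sum_{v\in V}\Var\,\E[f\mid X_v]\le\bigl(1+\rho(\Psi_\mu)\bigr)\Var[f].
\]
\end{lemma}

Both statements are proved in Section~\ref{sec-analysis}.

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Apply Theorem~\ref{thm-general} with $r_m=\min\{C,\eta m\}$. Fewer than $C+2$ factors of $\gamma_n$ have $m<C+2$, and each is at least $1-\eta$. Every other factor is at least $1-C/m\ge\exp(-C/(m-C))$. The corresponding numbers $m-C$ are at least $2,3,\dots$ in turn, so their reciprocals sum to at most $\sum_{j=2}^n1/j\le\log n$. Hence $\gamma_n\ge(1-\eta)^{2+C}n^{-C}$, and Proposition~\ref{prop-mixing} completes the proof.
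\end{proof}

\section{Analysis of conditional expectations}\label{sec-analysis}

\subsection{Induction on the number of variables}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
For $n=1$ we have $\cE_\mu(f)=\Var[f]$. Let $n\ge2$ and $u\in V$. For each $i\in\Omega_u$, the distribution $\mu^{u\gets i}$ on the other $n-1$ variables satisfies the hypothesis with $r_1,\dots,r_{n-2}$, since its influence matrices are among those of $\mu$. Applying the induction hypothesis to it and averaging over $i\sim\mu_u$ gives
\[
\sum_{v\ne u}\E\,\Var[f\mid X_{V\setminus\{v\}}]\ \ge\ \gamma_{n-1}\,\E\,\Var[f\mid X_u]\ =\ \gamma_{n-1}\bigl(\Var[f]-\Var\,\E[f\mid X_u]\bigr).
\]
Summing over $u$ and using Lemma~\ref{lem-subadd}, we obtain
\[
(n-1)\,\cE_\mu(f)\ge\gamma_{n-1}(n-1-r_{n-1})\Var[f]=(n-1)\,\gamma_n\Var[f].\qedhere
\]
\end{proof}

\subsection{An oscillation based analysis}

\begin{proof}[Proof of Lemma~\ref{lem-subadd}]
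On mean-zero functions, the left-hand side is the quadratic form of the self-adjoint operator $f\mapsto\sum_v\E[f\mid X_v]$. Suppose that the lemma fails. Then this operator has a mean-zero eigenfunction $f\ne0$ with eigenvalue $\lambda>1+\rho(\Psi_\mu)$. Writing $f_v(i)\defeq\E[f\mid X_v=i]$ for $i\in\Omega_v$, we have
\begin{equation}\label{eq-eigen}
\lambda f=\sum_{v\in V}f_v(X_v).
\end{equation}
Take expectations given $X_u=i$, and move the term $v=u$ to the left:
\[
(\lambda-1)f_u(i)=\sum_{v\ne u}\ \sum_{c\in\Omega_v}\mu_v^{u\gets i}(c)\,f_v(c).
\]
Now subtract this identity at a minimiser of $f_u$ from the same identity at a maximiser. By~\eqref{eq-tv}, the vector $a\defeq(\osc(f_v))_{v\in V}$ satisfies
\begin{equation}\label{eq-stretch}
(\lambda-1)\,a\le\Psi_\mu\,a.
\end{equation}
The matrix $A\defeq\Psi_\mu/(\lambda-1)$ has non-negative entries and $\rho(A)<1$, so $0\le a\le A^ta\to0$. Thus every $f_v$ is constant. By~\eqref{eq-eigen} so is $f$, which contradicts $f\neq0$ and $\E[f]=0$.
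\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\section{Rapid mixing for list colourings}\label{sec-colouring}

We follow the strategy of \cite{FGYZ20}, which combines bounds on marginals with the recursive coupling of Goldberg, Martin and Paterson \cite{GMP05}. A direct induction replaces the sum over self-avoiding walks used there, and an elementary estimate replaces the computer-assisted lemma.

Fix $\delta$ and $\Delta$, and put
\[
\alpha\defeq\alpha^*+\delta,\qquad s\defeq(\alpha-1)\Delta>2,\qquad\theta\defeq\alpha^*/\alpha<1.
\]
Call an instance $(G,L)$ \emph{admissible} if $G$ is triangle-free with degrees at most $\Delta$ and $|L(v)|\ge\deg_G(v)+s$ for all $v$. In such an instance every proper partial colouring extends greedily. Admissibility is preserved when we delete a vertex and remove at most one colour from the list of each of its neighbours. In particular, pinning an admissible instance gives an admissible instance. Below, $\mu$ is the uniform distribution over the proper list colourings of an admissible instance.

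\begin{lemma}\label{lem-marginal}
For every vertex $v$ and every $c\in L(v)$, we have $\frac1{4|L(v)|}\le\mu_v(c)\le\frac1s$. If $\deg_G(v)\le\Delta-1$, then also $\deg_G(v)\,\mu_v(c)\le\theta$.
\end{lemma}

\begin{lemma}\label{lem-influence}
Every entry of $\Psi_\mu$ is at most $7/8$, and every row sum is at most $3/\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-colouring}]
Apply Lemma~\ref{lem-influence} to each pinned instance. Since row sums bound the spectral radius, $\mu$ is $(3/\delta,7/8)$-spectrally independent. The first bound now follows from Theorem~\ref{thm-main} and $\mu_{\min}\ge1/M$. For the second, take $L(v)=[q]$ and use $\log(q^n/\eps)\le n\log(q/\eps)$.
\end{proof}

\subsection{Recursive coupling}

\begin{proof}[Proof of Lemma~\ref{lem-influence}]
We first bound the entries. Let $u\ne v$, and pin $u$ to either of two colours. The two resulting lists at $v$ share at least $|L(v)|/2$ colours: they both equal $L(v)$ unless $v$ is adjacent to $u$, and in that case $|L(v)|\ge4$. By Lemma~\ref{lem-marginal}, each shared colour has probability at least $1/(4|L(v)|)$ under both pinnings. Hence $\Psi_\mu(u,v)\le7/8$.

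For the row sums we maximise over lists, in the spirit of \cite{CGSV21}. For $u\ne v$, let $R_G(u,v)$ be the supremum of $\Psi_\mu(u,v)$ over all admissible lists on $G$, and let $R_G(u,u)\defeq1$. Write $\Gamma(u)$ for the neighbourhood of $u$ in $G$, and let $H\defeq G-u$. We claim that for $v\ne u$,
\begin{equation}\label{eq-recursion}
R_G(u,v)\le\sum_{w\in\Gamma(u)}p_w\,R_H(w,v),\qquad\text{where }p_w\defeq\min\left\{\frac1s,\frac{\theta}{\deg_H(w)}\right\}
\end{equation}
and $\theta/0=\infty$.

Pinning $u$ to $c$ gives the instance on $H$ in which $c$ is removed from the lists of $\Gamma(u)$. Change the removed colour from $c$ to $c'\ne c$, one neighbour at a time. All the intermediate instances are admissible. Consider the step at $w$, and let $\nu$ be the uniform distribution for the admissible instance that agrees with the current one except that $w$ keeps its full list $L(w)$. The distributions before and after the step are $\nu(\cdot\mid X_w\ne c)$ and $\nu(\cdot\mid X_w\ne c')$. They are uniform on two sets $S$ and $S'$, so their total variation distance is
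\[
\max\left\{\frac{|S\setminus S'|}{|S|},\frac{|S'\setminus S|}{|S'|}\right\}.
\]
Each ratio is the probability of a single colour at $w$ in an admissible instance on $H$. As $\deg_H(w)\le\Delta-1$, Lemma~\ref{lem-marginal} bounds it by $p_w$. We can therefore couple the colours of $w$ so that they differ with probability at most $p_w$. Given the colour of $w$, both distributions are $\nu$ conditioned on that colour. So the step moves the marginal at $v$ by at most $p_wR_H(w,v)$, and the triangle inequality gives~\eqref{eq-recursion}.

Let $B\defeq1/((1-\theta)s)$. We show by induction on the number of vertices that $\sum_{v\ne u}R_G(u,v)\le B\deg_G(u)$. This is trivial for one vertex. In general, \eqref{eq-recursion} and the induction hypothesis for $H$ give
\[
\sum_{v\ne u}R_G(u,v)\le\sum_{w\in\Gamma(u)}p_w\bigl(1+B\deg_H(w)\bigr)\le\deg_G(u)\left(\frac1s+\theta B\right)=B\deg_G(u).
\]
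Finally, $B\Delta=\frac{\alpha}{(\alpha-1)\delta}\le\frac3\delta$.
\end{proof}

\subsection{Bounds on the marginals}
The reduction to a star and the use of the AM--GM inequality below are as in \cite{FGYZ20}.

\begin{proof}[Proof of Lemma~\ref{lem-marginal}]
Whatever the colours of its neighbours, $v$ has at least $s$ colours available, so $\mu_v(c)\le1/s$.

Let $d=\deg_G(v)$ and $\ell=|L(v)|$. By averaging, it suffices to prove the other two bounds after pinning all vertices except $v$ and its neighbours. Since $G$ is triangle-free, this leaves an admissible star with centre $v$ and the same $L(v)$. Its leaves have lists $L_1,\dots,L_d$ of sizes $s_i\ge s+1$, and
\[
\mu_v(c)=\frac{z(c)}{\sum_{b\in L(v)}z(b)},\qquad\text{where }z(b)\defeq\prod_{i:\,b\in L_i}\left(1-\frac1{s_i}\right).
\]
The lower bound follows because $1\ge z(b)\ge(1+1/s)^{-\Delta}\ge\e^{-1/(\alpha-1)}>1/4$ for every $b$.

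For the last bound we may assume $1\le d\le\Delta-1$. Put $h\defeq1/(2s)$ and $x\defeq\ell/d$. The power series of the logarithm gives $-s_i\log(1-1/s_i)\le1+\frac1{2(s_i-1)}\le1+h$. By the AM--GM inequality,
\[
\frac1{d\,\mu_v(c)}\ge\frac1d\sum_{b\in L(v)}z(b)\ge x\prod_{i=1}^d\left(1-\frac1{s_i}\right)^{s_i/\ell}\ge x\,\e^{-(1+h)/x}.
\]
Since $2(\alpha-1)^2>1$, we have
\[
x\ge1+\frac{s}{\Delta-1}=\alpha+\frac{\alpha-1}{\Delta-1}\ge\alpha+h,
\]
and hence $\log(x/\alpha)\ge1-\alpha/x\ge h/x$. Therefore
\[
x\,\e^{-(1+h)/x}\ge\alpha\,\e^{-1/x}\ge\alpha\,\e^{-1/\alpha^*}=1/\theta.\qedhere
\]
\end{proof}

\begin{thebibliography}{CCYZ24}

\bibitem[AL20]{AL20}
Vedat Levi Alev and Lap Chi Lau.
Improved analysis of higher order random walks and applications.
In \emph{STOC}, pages 1198--1211, 2020.

\bibitem[ALO20]{ALO20}
Nima Anari, Kuikui Liu, and Shayan Oveis Gharan.
Spectral independence in high-dimensional expanders and applications to the hardcore model.
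In \emph{FOCS}, 2020.

\bibitem[CCL03]{CCL03}
Eric A. Carlen, Maria C. Carvalho, and Michael Loss.
Determination of the spectral gap for Kac's master equation and related stochastic evolution.
\emph{Acta Math.}, 191:1--54, 2003.

\bibitem[CCYZ24]{CCYZ24}
Xiaoyu Chen, Zongchen Chen, Yitong Yin, and Xinyuan Zhang.
Rapid mixing at the uniqueness threshold.
arXiv:2411.03413, 2024.

\bibitem[CE22]{CE22}
Yuansi Chen and Ronen Eldan.
Localization schemes: A framework for proving mixing bounds for Markov chains.
In \emph{FOCS}, 2022.

\bibitem[CF25]{CF25}
Xiaoyu Chen and Weiming Feng.
Rapid mixing via coupling independence for spin systems with unbounded degree.
In \emph{APPROX/RANDOM}, 2025.

\bibitem[CG\v{S}V21]{CGSV21}
Zongchen Chen, Andreas Galanis, Daniel \v{S}tefankovi\v{c}, and Eric Vigoda.
Rapid mixing for colorings via spectral independence.
In \emph{SODA}, 2021. arXiv:2007.08058.

\bibitem[Che98]{Che98}
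Mu-Fa Chen.
Trilogy of couplings and general formulas for lower bound of spectral gap.
In \emph{Probability towards 2000}, volume 128 of \emph{Lect. Notes Stat.}, pages 123--136. Springer, 1998.

\bibitem[CL26]{CL26}
Xiaoyu Chen and Kuikui Liu.
Spectral gap of down-up walks via trickle-down: A simplified and sharpened analysis.
arXiv:2609.19514, 2026.

\bibitem[C\v{S}V23]{CSV23}
Zongchen Chen, Daniel \v{S}tefankovi\v{c}, and Eric Vigoda.
Spectral independence and local-to-global techniques for optimal mixing of Markov chains.
arXiv:2307.13826.

\bibitem[Dob70]{Dob70}
Roland L. Dobrushin.
Prescribing a system of random variables by conditional distributions.
\emph{Theory Probab. Appl.}, 15(3):458--486, 1970.

\bibitem[FGYZ20]{FGYZ20}
Weiming Feng, Heng Guo, Yitong Yin, and Chihao Zhang.
Rapid mixing from spectral independence beyond the Boolean domain.
arXiv:2007.08091, 2020.

\bibitem[GMP05]{GMP05}
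Leslie Ann Goldberg, Russell Martin, and Mike Paterson.
Strong spatial mixing with fewer colors for lattice graphs.
\emph{SIAM J. Comput.}, 35(2):486--517, 2005.

\bibitem[HJ12]{HJ12}
Roger A. Horn and Charles R. Johnson.
\emph{Matrix Analysis}. Cambridge University Press, second edition, 2012.

\bibitem[LP17]{LP17}
David A. Levin and Yuval Peres.
\emph{Markov Chains and Mixing Times}. American Mathematical Society, second edition, 2017.

\bibitem[QW22]{QW22}
Qian Qin and Guanyang Wang.
Spectral telescope: Convergence rate bounds for random-scan Gibbs samplers based on a hierarchical structure.
arXiv:2208.11299, 2022.

\bibitem[Yan26]{Yan26}
Xiongxin Yang.
Glauber dynamics for sampling colorings: Rapid mixing above $(1+1/\mathrm{e})\Delta$ via hidden hard-core models.
arXiv:2611.04699, 2026.

\end{thebibliography}

\end{document}
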